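\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amsthm,amssymb}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\tr}{\operatorname{tr}}

\title{A Bell-type inequality for conditional probabilities and the exact
number of random observables that have a realistic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many quantum observables can be placed on one Kolmogorov space so that
Bayes' formula returns their quantum conditional probabilities? For
observables with independent Haar-random eigenbases in a large dimension $d$,
we show that the largest possible number is, with probability tending to one,
the integer part of $2\ln d/(1-\gamma)-1+o(1)$, where $\gamma$ is Euler's
constant. Above this threshold one explicit inequality for conditional
probabilities is violated. Below it we construct an exact Kolmogorov model,
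so no Bell-type inequality is violated. The same number of random settings
per party is the threshold for Bell nonlocality of the maximally entangled
state. We find both thresholds for every fixed level of white noise. We also
show that, in every dimension, observables with more than
$4^{d-1}\binom{2d-2}{d-1}$ distinct eigenstates in total have no Kolmogorov
model.
\end{abstract}

Khrennikov [1] rewrote Wigner's inequality [2] in terms of conditional
probabilities and showed that three suitably chosen spin projections violate
it. Hence no Kolmogorov model with Bayesian conditioning describes all
observables of a single system, even in dimension two. The argument exhibits
one nonclassical family. It does not say where the boundary between classical
and nonclassical families lies, or which inequality detects it.

For observables chosen at random, this question has been studied numerically.
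Reimpell and Werner [3] found, for $d\le4$, that the probability that $d+1$
random bases have a Kolmogorov model falls quickly with $d$. For a maximally
entangled pair with two random settings per party, Fonseca et al.\ [4] found,
for $d\le7$, that the probability of a Bell violation falls with $d$. In a
fixed dimension the latter probability tends to one as the number of settings
grows [5]. To our knowledge, the order of magnitude of the critical number of
observables was not known in either problem.

In this paper we determine that number up to the choice between two
consecutive integers, and for most large $d$ exactly (Theorem 2.2). In high
dimension, inequalities for three observables, such as that of [1], do not
detect the transition. We replace them by an inequality for the conditional
probabilities of the whole family (Theorem 2.1), and we prove that no other
inequality gives a lower threshold. The threshold is the same for one system
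and for an entangled pair. This gives a quantitative form to the thesis of
[1] that the conflict with classical probability is already present in
noncomposite systems.

Theorem 2.2 is asymptotic in $d$. We complement it with Theorem 4.1, which
holds for arbitrary observables in every dimension and contains the
nonexistence result of [1] as its case $d=2$.

\section{Measure-theoretical formulation of the problem}

\subsection{Classical statistical description}

Let $V$ be a set of $n$ nondegenerate observables on ${\mathbb C}^d$. The
observable $a\in V$ has the eigenbasis $e^a_1,\dots,e^a_d$, and its values are
labelled by $[d]=\{1,\dots,d\}$. Fix a visibility $v\in(0,1]$. If the state is
replaced by white noise with probability $1-v$ between two measurements, then
\begin{equation}\label{QP}
{\bf P}(a=i/b=j)=v\,|\langle e^a_i,e^b_j\rangle|^2+\frac{1-v}{d}.
\end{equation}
The case considered in [1] is $v=1$. Let $H$ be a graph on $V$. Its edges,
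written $ab\in H$, are the pairs of observables which are measured.

\medskip
{\bf Definition 1.1.} {\it The family $V$ is classical on $H$ if there are
random variables $X_a$, $a\in V$, on one Kolmogorov space, each uniformly
distributed on $[d]$, such that
${\bf P}(X_a=i,X_b=j)/{\bf P}(X_b=j)$ equals (\ref{QP}) for all $ab\in H$ and
all $i,j$.}
\medskip

This is the classical statistical description of [1]. Uniformity is no
restriction when the numbers (\ref{QP}) are positive: they are symmetric, so
Bayes' formula in both orders gives ${\bf P}(X_a=i)={\bf P}(X_b=j)$ for all
$i,j$. Put
$$
t_{ab}(i,j)=d\,|\langle e^a_i,e^b_j\rangle|^2,\qquad y(t)=1-v+vt,
$$
$$
w_{ab}(i,j)=y(t_{ab}(i,j))=d\,{\bf P}(a=i/b=j)\qquad(ab\in H).
$$
The symbol $\Av$ denotes the uniform average over $x\in[d]^V$. For a function
$p$ on $[d]^V$, its marginals $p_a(x_a)$ and $p_{ab}(x_a,x_b)$ are the
averages over the remaining coordinates. We regard matrices such as $w_{ab}$
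as functions of $x$, and ``row'' means row or column. Every row of $w_{ab}$
has mean one. In this notation, {\it the family is classical if and only if
there is $p\ge0$ with $p_{ab}=w_{ab}$ for all $ab\in H$.}

\subsection{Noncomposite and composite systems}

We consider two graphs.

(S) {\it One system.} There are $n=m$ observables and $H$ is the complete
graph.

(EPR) {\it Two systems.} There are $n=2m$ observables, $m$ on each side, and
$H$ is the complete bipartite graph. Let the two parties share the state
$v|\Phi\rangle\langle\Phi|+(1-v)I/d^2$, where $\Phi=d^{-1/2}\sum_i|ii\rangle$,
and let them measure in the bases $\overline{e^a_i}$ and $e^b_j$. Their joint
probabilities are $w_{ab}(i,j)/d^2$. A local hidden variable model is the same
thing as a joint distribution of all outcomes with these marginals [7]. So
here ``classical'' means that no Bell inequality is violated.

Let $N$ be the number of edges of $H$, and $N_J$ the number of edges inside
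$J\subset V$. In both cases, for $|J|=k\ge2$,
\begin{equation}\label{GR}
N-1=(n-2)\,\frac{m+1}{2},\qquad
N_J-1\le(k-2)\Big(\frac{m+1}{2}-\frac{n-k}{4}\Big).
\end{equation}
Indeed, $N_J-1=(k-2)(k+1)/2$ in case (S). In case (EPR) we have
$N_J-1\le(k-2)(k+2)/4$, with equality for $J=V$.

\section{Bell-type inequality for conditional probabilities and measurements
of random observables}

\subsection{The inequality}

Define
$$
I_{ab}=\Av\,(w_{ab}\ln w_{ab}),\qquad Z=\Av\prod_{ab\in H}w_{ab}.
$$
Both quantities are computed from conditional probabilities alone.

\medskip
{\bf Theorem 2.1.} (Inequality for conditional probabilities) {\it If the
family is classical on $H$, then for every edge $a_0b_0\in H$}
\begin{equation}\label{IN}
\sum_{ab\in H,\ ab\ne a_0b_0}I_{ab}\ \le\ (n-2)\ln d+\ln Z .
\end{equation}

{\bf Proof.} Let $p\ge0$ have the marginals $w_{ab}$, and put
$W=\prod_{ab\in H}w_{ab}$. Then $W>0$ wherever $p>0$. By Jensen's inequality,
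$$
\sum_{ab\in H}I_{ab}-\Av\,(p\ln p)=\Av\Big(p\ln\frac Wp\Big)\le\ln Z .
$$
The marginal $p_{a_0b_0}$ is an average of $d^{n-2}$ values of $p$, so
$p\le d^{n-2}w_{a_0b_0}$. Hence $\Av\,(p\ln p)\le(n-2)\ln d+I_{a_0b_0}$.
\hfill$\Box$

\subsection{The threshold}

Put
$$
\kappa=\int_0^\infty y(t)\ln y(t)\,e^{-t}\,dt,\qquad
m_*=\frac{2\ln d}{\kappa}-1 .
$$
Strict convexity gives $\kappa>0$. For $v=1$ we have $\kappa=1-\gamma$, and
$2/\kappa\approx4.73$.

\medskip
{\bf Theorem 2.2.} (Exact threshold) {\it Fix $v\in(0,1]$ and
$\varepsilon>0$. In case (S) or (EPR), let the eigenbases be the columns of
independent Haar-distributed unitary matrices. Let $d\to\infty$, with $m$
depending on $d$.

(i) If $m\le m_*-\varepsilon$, then the family is classical with probability
tending to one.

(ii) If $m\ge m_*+\varepsilon$, then the family is classical with probability
tending to zero. For $m=\lceil m_*+\varepsilon\rceil$, inequality (\ref{IN})
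is violated with probability tending to one.}
\medskip

A subfamily of a classical family is classical. So it suffices to treat
$m=\lfloor m_*-\varepsilon\rfloor$ in (i) and $m=\lceil m_*+\varepsilon\rceil$
in (ii), and in (i) we may assume $\varepsilon\le1/8$. Thus $m$, $n$ and
$\ln d$ have the same order. In Sections 2 and 3, $d$ is sufficiently large,
implied constants depend only on $v$ and $\varepsilon$, and ``w.h.p.'' means
with probability tending to one. Expectation over the bases is denoted by
$\E$. Expectation over independent variables with density $e^{-t}$ on
$[0,\infty)$ is denoted by $\E_0$.

\subsection{Transition probabilities of random bases}

{\bf Lemma 2.1.} {\it Fix at most $2n$ distinct labels $(a,i)$. Let $\tau$ be
the list of the numbers $t_{ab}(i,j)$ over all unordered pairs of these labels
with $a\ne b$. If $F$ is measurable and $0\le F\le\exp(\ln^4d)$, then}
$$
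\E F(\tau)=(1+O(d^{-1/3}))\,\E_0F+O(d^{-1}).
$$

{\bf Proof.} Put $L_0=d^{1/20}$ and reveal the chosen vectors one at a time.
Suppose that the scalar products between distinct vectors revealed so far have
modulus at most $\sqrt{L_0/d}$. The next vector $u$ is uniform on the unit
sphere of the orthogonal complement of the revealed vectors of its own basis.
This complement has dimension $D\ge d-2n$. Let $u_1,\dots,u_q$ be the
projections onto it of the other revealed vectors. Their Gram matrix $B$
depends only on the earlier scalar products, and
$\|B-I\|=O(n\sqrt{L_0/d})$.

The first $q$ coordinates $\zeta$ of a uniform unit vector in ${\mathbb C}^D$
have density
$\pi^{-q}\frac{(D-1)!}{(D-q-1)!}(1-|\zeta|^2)^{D-q-1}$. Hence the new scaled
scalar products $z_l=\sqrt d\,\langle u_l,u\rangle$ have conditional density
$$
\frac{(D-1)!}{(D-q-1)!\,(\pi d)^q\det B}
\Big(1-\frac{\langle z,B^{-1}z\rangle}{d}\Big)^{D-q-1}.
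$$
When all $|z_l|^2\le L_0$, this equals
$\pi^{-q}e^{-|z|^2}(1+O(n^2L_0^{3/2}d^{-1/2}))$. We multiply these densities
over the at most $2n$ steps. It follows that, on the cube where all
coordinates are at most $L_0$, the density of $\tau$ is $1+O(d^{-1/3})$ times
the product of exponential densities.

A single coordinate of $\tau$ exceeds $s\le d$ with probability
$(1-s/d)^{d-1}$. So the complement of the cube has probability
$O(n^2e^{-L_0/2})$ under both laws, and it contributes $O(d^{-1})$ to both
expectations. \hfill$\Box$

\subsection{Nonexistence of a model above the threshold}

{\bf Proof of Theorem 2.2 (ii).} Since $t_{ab}\le d$, we may multiply each
function below by the indicator that its arguments are at most $d$. Then
Lemma 2.1 applies, and $\E_0$ changes by an exponentially small amount.

We have $\E_0\,y=1$ and $\prod w_{ab}\le d^N=\exp(O(\ln^3d))$. So
$\E Z=1+o(1)$, and $Z\le m$ w.h.p.\ by Markov's inequality.

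Next, $I_{ab}+1$ is the average of the nonnegative function $y\ln y+1$ over
the $d^2$ entries of $t_{ab}$. Applying the lemma to single entries and to
pairs of distinct entries gives
$$
\E(I_{ab}+1)=\kappa+1+O(d^{-1/3}),\qquad
\E(I_{ab}+1)^2=(\kappa+1)^2+O(d^{-1/3}).
$$
Thus $\E|I_{ab}-\kappa|=O(d^{-1/6})$, and
$\sum_{ab\in H}|I_{ab}-\kappa|\le1$ w.h.p. By (\ref{GR}), the left side of
(\ref{IN}) then exceeds the right side by at least
$$
(n-2)\Big(\kappa\,\frac{m+1}{2}-\ln d\Big)-1-\ln m
\ \ge\ \frac{\kappa\varepsilon(n-2)}{2}-1-\ln m\ >\ 0 .
$$
\hfill$\Box$

\section{Construction of a Kolmogorov model below the threshold}

We now prove Theorem 2.2 (i). We first give each assignment $x\in[d]^V$ a
weight which depends on the overlaps of the eigenvectors it selects. The
marginals of this weight are close, on average, to $w_{ab}$ minus a small
reserve $\eta$. We then use the reserve to make every marginal exact. The
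parameters are
$$
L=4\ln d,\qquad \eta=m^{-5},\qquad \lambda=m^{4/5},\qquad
\delta=\exp(-m^{1/20}),\qquad \sigma=\delta^{1/6}.
$$
Note that $\delta$ and $\sigma$ are smaller than any fixed power of $1/m$,
while $d^{-1/3}=o(\delta)$.

We shall use Hoeffding's inequality [8]: a sum of independent variables with
ranges of lengths $l_i$ exceeds its mean by $s$ with probability at most
$\exp(-2s^2/\sum l_i^2)$.

\subsection{A weight with prescribed marginals}

Define
$$
g(t)=(y(t)-\eta)\,{\bf 1}[\,y(t)\ge2\eta,\ t\le L\,],\qquad
\mu=\E_0\,g,\qquad f=g/\mu .
$$
For $s<1$, the inequality $y(t)<s$ implies $t<s$. So the set where $y<2\eta$
has exponential measure at most $2\eta$, and $|y-\eta|\le\eta$ on it. The tail
$t>L$ contributes $O(Ld^{-4})$. Therefore
\begin{equation}\label{MU}
|\mu-(1-\eta)|\le3\eta^2 .
\end{equation}
Let $\nu$ be the probability measure $f(t)e^{-t}dt$. Its support is an
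interval, on which $f$ increases and $\eta\le f\le2L$. There the function
$\ell=\ln f$ satisfies $|\ell|\le T:=5\ln m$. For $t\le L$ we have
$|g\ln g-y\ln y|=O(\eta T)$. Hence
$\kappa':=\int\ell\,d\nu=\kappa+O(\eta T)$, and $N(\kappa'-\kappa)=o(1)$.

Let $\rho$ be a function of variables $t_{ab}$, $ab\in H$. We write $\rho_J$
for its $\E_0$-average over the variables whose edges are not contained in
$J$. Put $f_{ab}=f(t_{ab})$ for $ab\in H$, and $f_{ab}=1$ for the other pairs
$a\ne b$. For $|J|=k$ we write $r=\min(k,n-k)$.

\medskip
{\bf Lemma 3.1.} {\it There is $\rho\ge0$ such that

(a) $1-\delta\le\E_0\,\rho\le1$, and $\rho_{\{a,b\}}\le f_{ab}$ almost
everywhere for all $a\ne b$;

(b) $\rho_J\le\exp(\kappa N_J+2\lambda(1+r))$ for every nonempty
$J\subset V$.}
\medskip

{\bf Proof.} Let $K=\lceil\sqrt m\,\rceil$. Split the support of $\nu$ into
$K$ intervals of measure $1/K$, and mark $K\lfloor N/K\rfloor$ of the $N$
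variables. Let $S$ be the event that each interval receives exactly
$\lfloor N/K\rfloor$ marked variables. This is the most probable of at most
$(N+1)^K$ occupation patterns, so $\nu^N(S)\ge(N+1)^{-K}$.

Let $\Pi$ be $\nu^N$ conditioned on $S$. Under $\Pi$ the interval containing a
given variable is uniformly distributed, by symmetry. Given the intervals of
all variables, the variables are independent, and each has the law $\nu$
conditioned on its interval. Thus every variable has law $\nu$ under $\Pi$.

Put $\xi_{ab}=\ell(t_{ab})-\kappa'$. Let $A$ be the event that the following
inequalities hold, all sums being over edges of $H$:
\begin{align}
&\textstyle\sum_{ab}\xi_{ab}\le\lambda, \label{A1}\\
&\textstyle\sum_{ab\subset J}\xi_{ab}\le\lambda r
 &&\text{whenever }1\le|J|\le n/2, \label{A2}\\
&\textstyle\sum_{ab\not\subset J}\xi_{ab}\ge-\lambda r
 &&\text{whenever }n/2<|J|<n. \label{A3}
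\end{align}
Each sum in (\ref{A2}) and (\ref{A3}) has at most $nr$ terms, and at most
$2n^r$ sets have a given $r$. By Hoeffding's inequality under $\nu^N$, the
$\Pi$-probability that one of these inequalities fails is at most
$$
(N+1)^K\sum_{r\ge1}2n^r\exp\Big(-\frac{\lambda^2r}{2nT^2}\Big)\le\frac\delta2 .
$$
Here we used that $\lambda^2/(nT^2)$ has order $m^{3/5}/\ln^2m$, whereas
$K\ln(N+1)=O(m^{1/2}\ln m)$.

For (\ref{A1}) we condition $\Pi$ on the intervals of all variables. The
conditional means of the marked $\xi_{ab}$ add up to zero. So the whole sum
has conditional mean at most $2TK=o(\lambda)$. Since $\ell$ is monotone, its
oscillations on the $K$ intervals add up to at most $2T$. Thus the squared
lengths of the ranges add up to at most $4T^2(N/K+K)=O(m^{3/2}T^2)$. By
Hoeffding's inequality, (\ref{A1}) fails with probability at most
$\exp(-c\,m^{1/10}/T^2)\le\delta/2$, for a constant $c>0$. Hence
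$\Pi(A)\ge1-\delta$.

Now take the density of the restriction of $\Pi$ to $A$ with respect to the
exponential law,
$$
\rho=\frac{{\bf 1}_{S\cap A}}{\nu^N(S)}\prod_{ab\in H}f(t_{ab}).
$$
It satisfies (a). On $A$ we have $\sum_{ab\subset J}\xi_{ab}\le\lambda(1+r)$
for all $J$. We bound the factors inside $J$ by this inequality and integrate
the others. This gives
$\rho_J\le(N+1)^K\exp(\kappa'N_J+\lambda(1+r))$, which implies (b).
\hfill$\Box$

\subsection{An approximate model}

For $x\in[d]^V$ put $t(x)=(t_{ab}(x_a,x_b))_{ab\in H}$ and
$p^0(x)=\mu\,\rho(t(x))$. For $ab\in H$ let $g_{ab}(i,j)=g(t_{ab}(i,j))$. For
the pairs $a\ne b$ which are not edges, define $w_{ab}\equiv1$ and
$g_{ab}\equiv\mu$. In the rest of Section 3, sums and products over $ab$ run
over {\it all} unordered pairs.

\medskip
{\bf Lemma 3.2.} {\it W.h.p.\
$\sum_{ab}\Av|p^0_{ab}-g_{ab}|\le\sigma^2$.}
\medskip

{\bf Proof.} Fix $a,b,i,j$. Put $U=p^0_{ab}(i,j)/\mu$,
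$Y=g_{ab}(i,j)/\mu$ and $s=\E_0f_{ab}^2\le2L$. Thus $U$ is the average of
$\rho(t(x))$ over all $x$ with $x_a=i$, $x_b=j$. Lemma 3.1 (b) with $J=V$
gives $\rho\le e^{O(m^2)}$, so Lemma 2.1 applies to all the expectations
below. First,
$$
\E Y^2=s+O(L\delta),\qquad
\E\,UY=\E_0(f_{ab}\,\rho_{\{a,b\}})+O(L\delta)=s+O(L\delta),
$$
where the last step uses Lemma 3.1 (a) and $f_{ab}\le2L$.

Next, $\E U^2$ is the average of $\E\,\rho(t(x))\rho(t(x'))$ over pairs
$x,x'$ with $x_a=x'_a=i$ and $x_b=x'_b=j$. Let $J\supset\{a,b\}$ be the set on
which $x$ and $x'$ agree. The lists $t(x)$ and $t(x')$ share exactly the
variables of the edges inside $J$. So the term of $x,x'$ equals
$$
(1+O(d^{-1/3}))\,\E_0\,\rho_J^2+O(d^{-1}).
$$
If $J=\{a,b\}$, then $\E_0\,\rho_J^2\le s$. If $|J|=k\ge3$, we use
$\E_0\,\rho_J^2\le\sup\rho_J$. A given $J$ of size $k$ occurs for a fraction
at most $d^{-(k-2)}$ of the pairs, and there are at most $n^r$ such sets.

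Since $\ln d\ge\kappa(m+1+\varepsilon)/2$, inequality (\ref{GR}) gives
$$
\kappa N_J-(k-2)\ln d\ \le\ \kappa-\frac\kappa4(k-2)(n-k+2\varepsilon)
\ \le\ \kappa-\frac{\kappa\varepsilon n}{6}(1+r).
$$
The last step uses $k-2\ge k/3$ and
$k(n-k+2\varepsilon)\ge2\varepsilon n(1+r)$. The latter is an equality for
$k=n$. For $k<n$ it follows from $k(n-k)\ge nr/2\ge n(1+r)/4$ and
$\varepsilon\le1/8$. By Lemma 3.1 (b), the sets with $k\ge3$ contribute to the
average of $\E_0\,\rho_J^2$ at most
$$
\sum_{k=3}^n\exp\Big(\kappa+(1+r)\Big(\ln n+2\lambda
-\frac{\kappa\varepsilon n}{6}\Big)\Big)
\le e^{-\kappa\varepsilon n/7}\le\delta .
$$
Hence $\E U^2\le s+O(L\delta)$, and $\E(U-Y)^2=O(L\delta)$. The sum in the
statement therefore has expectation $O(n^2\sqrt{L\delta})$. By Markov's
inequality it exceeds $\sigma^2=\delta^{1/3}$ with probability
$O(n^2\sqrt L\,\sigma)$. \hfill$\Box$

\medskip
We also need bounds on the large and the small conditional probabilities.

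\medskip
{\bf Lemma 3.3.} {\it With probability $1-O(d^{-1})$ the following holds. All
entries of $t_{ab}$ and $w_{ab}$ are at most $L$. For $s=2\eta$ and for
$s=\eta^3$, every row of every $w_{ab}$ has at most $4sd$ entries smaller than
$s$.}
\medskip

{\bf Proof.} Each of the at most $n^2d^2$ entries $t_{ab}(i,j)$ exceeds $L$
with probability $O(d^{-4})$, and $w_{ab}\le\max(1,t_{ab})$. A row of $t_{ab}$
is distributed as $(dE_j/\sum_lE_l)_j$, where $E_1,\dots,E_d$ are independent
standard exponential variables. Except with probability exponentially small
in $d$, we have $\sum_lE_l\le2d$. Then an entry of $w_{ab}$ below $s$ requires
$E_j<2s$. By Hoeffding's inequality, this happens for more than $4sd$ indices
with probability at most $e^{-8s^2d}$. There are at most $n^2d$ rows.
\hfill$\Box$

\subsection{A criterion for exact marginals}

Call a family of real matrices $R_{ab}(x_a,x_b)$, one for each pair,
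{\it consistent} if the mean $R_a(x_a)$ of $R_{ab}$ over $x_b$ does not depend
on $b$. All the matrices then have the same total mean $R_\emptyset$. The
pair marginals of any function form a consistent family.

\medskip
{\bf Lemma 3.4.} {\it Let $\alpha\le1/(8n^4)$. Let $G_{ab}$ be matrices of
zeros and ones with at most $\alpha d$ zeros in each row. Let $R$ be a
consistent family with $R_{ab}\ge G_{ab}$ and $R_a\le1+\alpha$. Then the
$R_{ab}$ are the marginals of a nonnegative function on $[d]^V$.}
\medskip

{\bf Proof.} Put $M=\binom n2$ and $\Gamma=\prod_{ab}G_{ab}$. Let
$\Gamma^{ab}$ be this product without the factor $G_{ab}$, and let
$\theta_{ab}$ be the $ab$-marginal of $\Gamma^{ab}$. Every other pair contains
a coordinate that is averaged in this marginal, so
$1\ge\theta_{ab}\ge1-M\alpha\ge1/2$. The matrices $R_{ab}-G_{ab}$ are
nonnegative and have row means at most $2\alpha$. Define
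$$
h=\Gamma+\sum_{ab}(R_{ab}-G_{ab})\,\frac{\Gamma^{ab}}{\theta_{ab}}\ \ge\ \Gamma .
$$
To the marginal $h_{ab}$, the function $\Gamma$ contributes
$G_{ab}\theta_{ab}$ and the term $ab$ contributes $R_{ab}-G_{ab}$. Each other
term contributes between $0$ and $4\alpha G_{ab}$. So $D_{ab}=R_{ab}-h_{ab}$
is a consistent family with $|D_{ab}|\le4M\alpha\,G_{ab}$.

We remove this error by iteration. Let $\|D\|$ be the largest modulus of an
entry of $D$. The function
$$
\Psi_D=\sum_{ab}D_{ab}-(n-2)\sum_aD_a+\binom{n-1}{2}D_\emptyset
$$
has the marginals $D_{ab}$, because
$\binom{n-2}{2}+\binom{n-1}{2}=(n-2)^2$. Also $|\Psi_D|\le2n^2\|D\|$. The
family $D'_{ab}=D_{ab}-(\Gamma\Psi_D)_{ab}$ is again consistent and vanishes
where $G_{ab}=0$. Where $G_{ab}=1$, we have
$$
|D'_{ab}|=|((1-\Gamma)\Psi_D)_{ab}|\le M\alpha\cdot2n^2\|D\|\le\|D\|/2 .
$$
Repeat this step and put $\psi=\Psi_D+\Psi_{D'}+\cdots$. Then $\Gamma\psi$ has
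the marginals $D_{ab}$, and $|\psi|\le4n^2\|D\|\le8n^4\alpha\le1$. Thus
$h+\Gamma\psi$ is nonnegative and has the marginals $R_{ab}$. \hfill$\Box$

\subsection{The exact model}

{\bf Proof of Theorem 2.2 (i).} Fix bases for which the conclusions of Lemmas
3.2 and 3.3 hold. Put $G_{ab}={\bf 1}[w_{ab}\ge2\eta]$ and
$\mu_0=1-\eta-8\eta^2$. Each row of $G_{ab}$ has at most $8\eta d$ zeros. Let
$\bar g_{ab}(x_a)$ be the mean of $g_{ab}$ over $x_b$. For all pairs,
\begin{equation}\label{GG}
g_{ab}\le(w_{ab}-\eta+3\eta^2)\,G_{ab},\qquad \bar g_{ab}\ge\mu_0 .
\end{equation}
For an edge this holds because $g_{ab}=(w_{ab}-\eta)G_{ab}$, and
$w_{ab}-\eta<\eta$ where $G_{ab}=0$. For the other pairs it follows from
(\ref{MU}).

\smallskip
{\it Step 1: removing the excess.} Put
$$
p^1=p^0\,\min\Big(1,\ \min_{ab}\frac{g_{ab}}{p^0_{ab}}\Big),
$$
with $p^1=0$ where $p^0=0$. Then $p^1_{ab}\le g_{ab}$, and
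$$
\Av\,(p^0-p^1)\le\sum_{ab}\Av\,(p^0_{ab}-g_{ab})_+\le\sigma^2 .
$$
Hence $\Av\,(g_{ab}-p^1_{ab})\le2\sigma^2$. Call a value $i$ of the observable
$a$ {\it bad} if $p^1_a(i)<\mu_0-\sigma$, and {\it good} otherwise. At a bad
value, the row mean of the nonnegative matrix $g_{ab}-p^1_{ab}$ exceeds
$\sigma$. So each observable has at most $2\sigma d$ bad values.

Let $p^2(x)=p^1(x)$ if all coordinates of $x$ are good, and $p^2(x)=0$
otherwise. Then $p^2_{ab}\le g_{ab}$, and $p^2_{ab}$ vanishes unless both
arguments are good. Since $p^1_{ab}\le L$, every good value satisfies
$$
p^2_a(i)\ge\mu_0-\sigma-2nL\sigma\ge\mu_0-\eta^2 .
$$

{\it Step 2: restoring the bad values.} Let $\chi^a(x)$ be the indicator of
the following event: $x_a$ is bad, all other coordinates are good, and
$w_{bc}(x_b,x_c)\ge\eta^3$ for all pairs $bc$ not containing $a$. Put
$$
q^a(x)=\mu_0\,\chi^a(x)\prod_{b\ne a}\frac{g_{ab}(x_a,x_b)}{\bar g_{ab}(x_a)} .
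$$
For fixed $x_a$, the factors of the product are probability densities in the
separate variables $x_b$, each bounded by $2L$. By a union bound and Lemma
3.3, every bad value satisfies
$$
q^a_a(i)\ge\mu_0\,(1-4nL\sigma-4n^2L\eta^3)\ge\mu_0-\eta^2 .
$$
For distinct $a,b,c$ we also have
$$
q^a_{ab}\le g_{ab}\,{\bf 1}[x_a\text{ bad},\ x_b\text{ good}],\qquad
q^a_{bc}\le2\sigma(2L)^2\,{\bf 1}[w_{bc}\ge\eta^3].
$$
Put $p=p^2+\sum_aq^a$. The matrices $p^2_{ab}$, $q^a_{ab}$ and $q^b_{ab}$ have
disjoint supports, and $8nL^2\sigma\le\eta^3$. Therefore, everywhere,
\begin{equation}\label{SUB}
p_{ab}\le g_{ab}+\eta^3\,{\bf 1}[w_{ab}\ge\eta^3],\qquad
p_a\ge1-\eta-9\eta^2 .
\end{equation}

{\it Step 3: using the reserve.} The family
$$
R_{ab}=\frac{w_{ab}-p_{ab}}{\eta-4\eta^2}
$$
is consistent. By (\ref{GG}) and (\ref{SUB}), we have $R_{ab}\ge0$ where
$G_{ab}=0$, and $R_{ab}\ge1$ where $G_{ab}=1$. Moreover,
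$$
R_a=\frac{1-p_a}{\eta-4\eta^2}\le\frac{1+9\eta}{1-4\eta}\le1+14\eta .
$$
For large $d$ we have $14\eta\le1/(8n^4)$. So Lemma 3.4, with
$\alpha=14\eta$, gives a function $p'\ge0$ with the marginals $R_{ab}$. The
nonnegative function $p+(\eta-4\eta^2)p'$ has exactly the marginals $w_{ab}$.
It is the required Kolmogorov model. \hfill$\Box$

\medskip
The failure probability in this proof is smaller than any fixed power of
$1/\ln d$. Take $m=\lceil m_*+\varepsilon\rceil$ and any fixed $k$. By a union
bound, w.h.p.\ every subfamily of $k$ observables is classical, although the
whole family is not. Thus no inequality involving a bounded number of
observables, Wigner's included, detects the transition.

\medskip
{\bf Conclusion.} {\it Add Haar-random observables one at a time, or one per
party for a maximally entangled pair. In the absence of noise, with
probability tending to one as $d\to\infty$, the last step at which a
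Kolmogorov model exists is}
$$
m=\Big\lfloor\frac{2\ln d}{1-\gamma}-1+o(1)\Big\rfloor .
$$

\section{Arbitrary observables in every dimension}

Special families can remain classical beyond this threshold. For example,
mutually unbiased bases are modelled by independent variables. The next bound
applies to all families.

\medskip
{\bf Theorem 4.1.} {\it Let $d\ge2$ and $v=1$. A family which is classical on
the complete graph has at most $4^{d-1}\binom{2d-2}{d-1}\le16^{d-1}$ distinct
eigenprojectors.}
\medskip

{\bf Proof.} Let $P^a_i$ be the projector onto $e^a_i$, and let $\cal R$ be
the complex linear span of these projectors. Let $p\ge0$ have the marginals
$w_{ab}$. For all labels, including those with $a=b$,
$$
d\,\Av\,(p\,{\bf 1}[x_a=i]\,{\bf 1}[x_b=j])=\tr P^a_iP^b_j .
$$
For $A=\sum c^a_iP^a_i$ put $\Lambda_x(A)=\sum_ac^a_{x_a}$. Then
$d\,\Av\,(p\,|\Lambda_x(A)|^2)=\tr A^*A$. So the $\Lambda_x$ with $p(x)>0$ are
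well-defined linear functionals on $\cal R$, and they separate its points.

Let $\cal X$ be the variety of complex matrices of rank one and trace one. It
is an affine part of the Segre variety, of dimension $2d-2$ and degree
$\binom{2d-2}{d-1}$. Consider
$$
\Sigma=\{A\in{\cal X}\cap{\cal R}:\ \Lambda_x(A)^2=\Lambda_x(A)
\text{ whenever }p(x)>0\}.
$$
This set contains all the $P^a_i$. It is finite, because each of its points is
determined by finitely many values $0$ or $1$. It is cut out of $\cal X$ by
equations of degree at most two. We now use the following form of B\'ezout's
inequality [9, Proposition 2.3]: the intersection of an affine variety
$\cal X$ with any number of hypersurfaces of degree at most $k$ has at most
$k^{\dim{\cal X}}\deg{\cal X}$ irreducible components. It gives
$|\Sigma|\le2^{2d-2}\binom{2d-2}{d-1}$. \hfill$\Box$

\medskip
For $d=2$ the bound is eight. So spin projections on any five distinct axes
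have no Kolmogorov model, which implies the conclusion of [1].

\section{Connection with papers of Accardi, Pitowsky, Reimpell and Werner,
Wallman and Bartlett}

The question whether transition probabilities have a Kolmogorov model goes
back to Accardi and Fedullo [10], who answered it for three dichotomous
observables. Pitowsky [11] developed the general description of such problems
by correlation polytopes. In his language, Theorem 2.2 says when a random
quantum point leaves the polytope.

Reimpell and Werner [3] studied Definition 1.1 in case (S) with $v=1$, and
related it to the mean king's problem. They showed that three random qubit
bases are classical with probability $1/3$. From computations for $d\le4$ they
concluded that the corresponding probability for $d+1$ bases goes to zero.
Theorem 2.2 proves this, and shows that the transition takes place already at
about $4.73\ln d$ bases.

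In case (EPR) the closest works are the numerical studies [4], [12] and the
theorem of [5] for a fixed dimension. Theorem 2.2 shows that the probability
of violation tends to zero for every fixed number of Haar-random settings, and
it locates the number at which this probability jumps to one. Our estimates
need very large $d$ and make no prediction for the dimensions tabulated in
[4]. Asymptotic results on random nonlocal correlations were obtained in [13]
for a different ensemble, namely dichotomous correlations given by scalar
products of random real vectors.

Wallman and Bartlett [6] bounded the number of states in the bases which are
non-negative in one quasiprobability representation. They obtained the sharp
bound of four bases for $d=2$, and the bound of $2^{d^2}$ states in general.
By their Lemmas II.1 and II.2, such bases are classical in the sense of
Definition 1.1. So Theorem 4.1 recovers their qubit bound and replaces
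$2^{d^2}$ by $16^{d-1}$. We do not claim that it is sharp for $d>2$.

Several methods are borrowed. The proof of Theorem 2.1 rests on the Gibbs
variational inequality, and entropic Bell inequalities of another kind are due
to Braunstein and Caves [14]. The second moment argument follows the pattern
of the two-point concentration of the clique number of a random graph, due to
Matula and to Bollob\'as and Erd\H{o}s [15]. Lemma 2.1 is a variant of the
Gaussian approximation of entries of Haar matrices, cf.\ [16]. Lemma 3.4 is a
weighted relative of theorems on fractional clique decompositions of dense
graphs [17], [18], where the uniform weighting of cliques is also corrected by
small adjustments.

\bigskip
{\bf References}

1. A. Khrennikov, Bell's inequality for conditional probabilities and
nonexistence of a realistic model for the two dimensional Hilbert space,
arXiv preprint (2003).

2. E. P. Wigner, On hidden variables and quantum mechanical probabilities,
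{\it Am. J. Phys.} {\bf 38}, 1005 (1970).

3. M. Reimpell, R. F. Werner, A meaner king uses biased bases,
quant-ph/0612035.

4. A. Fonseca, A. de Rosier, T. V\'ertesi, W. Laskowski, F. Parisio, Survey on
the Bell nonlocality of a pair of entangled qudits, arXiv:1805.09451.

5. V. Lipinska, F. J. Curchod, A. M\'attar, A. Ac\'{\i}n, Towards an
equivalence between maximal entanglement and maximal quantum nonlocality,
{\it New J. Phys.} {\bf 20}, 063043 (2018).

6. J. J. Wallman, S. D. Bartlett, Non-negative subtheories and
quasiprobability representations of qubits, arXiv:1203.2652.

7. A. Fine, Hidden variables, joint probability, and the Bell inequalities,
{\it Phys. Rev. Lett.} {\bf 48}, 291 (1982).

8. W. Hoeffding, Probability inequalities for sums of bounded random
variables, {\it J. Amer. Statist. Assoc.} {\bf 58}, 13 (1963).

9. J. Heintz, C.-P. Schnorr, Testing polynomials which are easy to compute,
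{\it Proc. 12th ACM Symposium on Theory of Computing}, 262 (1980).

10. L. Accardi, A. Fedullo, On the statistical meaning of complex numbers in
quantum mechanics, {\it Lett. Nuovo Cimento} {\bf 34}, 161 (1982).

11. I. Pitowsky, {\it Quantum Probability -- Quantum Logic}, Springer, Berlin
(1989).

12. G. N. M. Tabia, V. S. R. Bavana, S.-X. Yang, Y.-C. Liang, Bell inequality
violations with random mutually unbiased bases, arXiv:2205.04037.

13. C. E. Gonz\'alez-Guill\'en, C. H. Jim\'enez, C. Palazuelos, I. Villanueva,
Sampling quantum nonlocal correlations with high probability,
{\it Commun. Math. Phys.} {\bf 344}, 141 (2016).

14. S. L. Braunstein, C. M. Caves, Information-theoretic Bell inequalities,
{\it Phys. Rev. Lett.} {\bf 61}, 662 (1988).

15. B. Bollob\'as, P. Erd\H{o}s, Cliques in random graphs,
{\it Math. Proc. Cambridge Philos. Soc.} {\bf 80}, 419 (1976).

16. T. Jiang, How many entries of a typical orthogonal matrix can be
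approximated by independent normals?, {\it Ann. Probab.} {\bf 34}, 1497
(2006).

17. B. Barber, D. K\"uhn, A. Lo, R. Montgomery, D. Osthus, Fractional clique
decompositions of dense graphs and hypergraphs, arXiv:1507.04985.

18. R. Montgomery, Fractional clique decompositions of dense partite graphs,
{\it Combin. Probab. Comput.} {\bf 26}, 911 (2017).

\end{document}
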